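\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{observation}[thm]{Observation}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Cw}{\mathsf{Cat}_{\omega}}
\newcommand{\Spc}{\mathsf{Spc}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\PrL}{\mathsf{Pr}^{L}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\act}{\mathbin{\triangleright}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{On the unicity of the Gray tensor product}
\author{Claude}
\date{Autonomous unpublished manuscript}

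\begin{document}
\maketitle

\begin{abstract}
We show that the Gray tensor product is, up to reversing cells, the only biclosed monoidal structure on $(\infty,\infty)$-categories for which the tensor powers of the walking arrow generate under colimits. It is also the only one for which the $n$th power of the arrow has dimension $n$ for all $n$. Neither characterization refers to the combinatorics of lax cubes, which we derive from associativity and completeness.
\end{abstract}

\tableofcontents

\section{Introduction}
A symmetric monoidal structure on $\mathcal V$ induces a tensor product on the $\infty$-category $\Cat(\mathcal V)$ of $\mathcal V$-enriched $\infty$-categories \cite{GH}. Haugseng \cite{Hau} proved that it is compatible with colimits when that of $\mathcal V$ is; see also \cite{RZ}. The $\infty$-category $\Cw$ of $(\infty,\infty)$-categories satisfies $\Cw\simeq\Cat(\Cw)$, and here the construction takes the cartesian product to itself. But $\Cw$ also carries the \emph{Gray tensor product} $\boxtimes$, which governs lax transformations and lax colimits and does not arise in this way.

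Higher categories themselves have an axiomatic characterization, due to Barwick and Schommer-Pries \cite{BSP}, and it is natural to ask what singles out the Gray tensor product. The closest earlier results are these:
\begin{itemize}
\item Foltz, Lair and Kelly \cite{FLK} showed that the $1$-category of categories has exactly two biclosed monoidal structures. Their method of studying cocategory objects was applied to Gray-categories by Bourke and Gurski \cite{BG}.
\item There are several constructions of $\boxtimes$, and they have been compared with each other; see \cite{Ver,CamGray,Lou2,LR,KN}.
\item Campion \cite{CamGray}, extending work with Maehara \cite{CM}, showed that $\boxtimes$ is the only biclosed monoidal structure that restricts to the strict Gray tensor product on the lax cubes $\square^n$. He also showed that it is enough to prescribe the cubes and their face inclusions.
\end{itemize}
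This last characterization takes all the cubes as input, and Campion asks in the introduction of \cite{CamGray} for one with fewer combinatorial prerequisites. We give one in which the cubes do not appear. Write $[1]$ for the walking arrow, $D_k$ for the walking $k$-cell, and $\boxtimes_J$ for the transport of $\boxtimes$ along the involution $\op_J$ that reverses the cells with dimension in $J$.

\begin{thm}\label{thm:main}
Let $\otimes$ be a monoidal structure on $\Cw$ that preserves colimits in each variable. The following are equivalent:
\begin{enumerate}
\item[(i)] The objects $[1]^{\otimes n}$, $n\geq 0$, generate $\Cw$ under colimits.
\item[(ii)] For every $n\geq1$, $[1]^{\otimes n}$ is an $(\infty,n)$-category but not an $(\infty,n-1)$-category.
\item[(iii)] For every $k\geq 1$ there is a functor $[1]^{\otimes n}\to D_k$, for some $n$, that does not factor through the boundary $\partial D_k$.
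\item[(iv)] For some $J\subseteq\{2,3,\dots\}$, the identity functor lifts to a monoidal equivalence $(\Cw,\otimes)\simeq(\Cw,\boxtimes_J)$.
\end{enumerate}
In this case $J$ is unique, and the space of such lifts is contractible.
\end{thm}

Nothing is assumed about the unit of $\otimes$, or about the objects or cells of a tensor product. Some hypothesis is needed, as the cartesian product shows. We also obtain information about every $\otimes$ that fails the conditions: there is a finite $h$ such that $[1]^{\otimes n}$ is a lax cube, up to duality, for $n\leq h$, while no power of $[1]$ maps onto $D_{h+1}$ (Propositions~\ref{prop:finite} and~\ref{prop:cubes}). We do not prove the analogue of Theorem~\ref{thm:main} for the $\infty$-category of $(\infty,n)$-categories with $n$ finite, since our last step uses that the untruncated cubes form a $1$-category.

The proof goes in the opposite direction to \cite{Hau}: from a tensor product of enriched $\infty$-categories we extract an action on the base of enrichment. For $\Cw$ this can be iterated, giving a sequence of actions. Each has an \emph{interval}, and the central point is that an interval is either the walking arrow or has morphisms in both directions. Each of (i)--(iii) excludes the second case. What is left is a choice of direction in every dimension, which is recorded by $J$.

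\subsection*{Overview}
In \S\ref{sec:enr} we compute some colimits of $(\infty,\infty)$-categories, and in \S\ref{sec:gray} we recall what we need about $\boxtimes$. We construct the derived actions in \S\ref{sec:act} and analyse their intervals in \S\ref{sec:int}. From this we obtain a cell structure on $[1]^{\otimes n}$ in \S\ref{sec:cells}. In \S\ref{sec:comp} we identify the attaching maps and finish the proof.

\subsection*{Notation}
We say \emph{$\omega$-category} and \emph{$n$-category} for $(\infty,\infty)$-category and $(\infty,n)$-category. We write $*$ for the terminal object, $S^0=\{0,1\}\subset[1]$, and $\vee$ for the pushout that glues the second base point of one bipointed object to the first base point of the next. $\PrL$ is the $\infty$-category of presentable $\infty$-categories and left adjoints.

\section{Higher categories as enriched $\infty$-categories}\label{sec:enr}
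In this section we fix our model of $\omega$-categories and prove three lemmas about colimits.

Let $\Theta$ be Joyal's category, with objects $[m](\theta_1,\dots,\theta_m)$. Then $\Cw$ is the localization of $\PSh(\Theta)$ at the $k$-fold suspensions, $k\geq0$, of the Segal maps
\[ [1](\theta_1)\vee\dots\vee[1](\theta_m)\to[m](\theta_1,\dots,\theta_m) \]
and of the map $E\to *$ from the walking equivalence. We use the following standard facts, for which see \cite{Rezk,GH,Gol,Lou1}.
\begin{itemize}
\item $\Cw$ is cartesian closed and equivalent to $\Cat(\Cw)$. The fibre of $X([m](\theta_1,\dots,\theta_m))$ over a string of objects $x_0,\dots,x_m$ is $\prod_i\Map(\theta_i,X(x_{i-1},x_i))$. A functor is an equivalence if and only if it is fully faithful and essentially surjective.
\item The functor $(\Cw)_{S^0/}\to\Cw$ taking $(X,x,y)$ to $X(x,y)$ has a fully faithful left adjoint $\Sigma$. Its image consists of the $\omega$-categories over $[1]$ whose two fibres are the base points. The map $\partial D_k\to D_k$ is $\Sigma^k(\emptyset\to *)$, and the $D_k$ generate $\Cw$ under colimits.
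\item The wedge $\Sigma V_1\vee\dots\vee\Sigma V_m$ has objects $0,\dots,m$. Its Hom from $i$ to $j$ is $\prod_{i<l\leq j}V_l$ for $i\leq j$ and is empty otherwise (compare \cite[\S8]{Hau}).
\item The $n$-categories are the colimits generated by the $D_k$ with $k\leq n$, and their inclusion has a left adjoint $\tau_n$, with $\tau_{n+1}\Sigma\simeq\Sigma\tau_n$. We write $|X|$ for the space $\tau_0X$; then $|\Sigma X|$ is the unreduced suspension of $|X|$. The homotopy category $\mathrm hX$ of $\tau_1X$ has the objects of $X$ and Hom sets $\pi_0|X(x,y)|$. In particular, a functor to a poset is just a monotone map on objects.
\item Strict $\omega$-categories define objects of $\Cw$. This is fully faithful on the \emph{gaunt} ones, whose only invertible cells are identities.
\end{itemize}

\begin{lemma}\label{lem:fibre}
For $i=0,1$, the functor $(\Cw)_{/[1]}\to\Cw$ that takes $X$ to its fibre $X_i$ preserves colimits.
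\end{lemma}
\begin{proof}
On presheaves the fibre functor preserves colimits and local objects, so it suffices to check that it takes generating maps over $[1]$ to local equivalences. This is clear if the map to $[1]$ is constant, which covers $E\to *$. Otherwise, the fibre of a suspended generator is the identity of $*$, and the fibre of an unsuspended Segal map is a shorter Segal map.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $F\colon\Cw\to\Cw$ preserve colimits. Suppose $\pi\colon F[1]\to[1]$ is a functor such that $\pi\circ F(i)\colon F(*)\to[1]$ is constant at $\sigma(i)$, where $\sigma$ is a permutation of $\{0,1\}$. Then for all $V$ the map $F(i)\colon F(*)\to F(\Sigma V)$ identifies $F(*)$ with the fibre of $F(\Sigma V)\to F[1]\to[1]$ over $\sigma(i)$.
\end{lemma}
\begin{proof}
We treat $i=0$; the other case is symmetric. Call the fibre $Z$. The map $F(*)\to Z$ has a retraction induced by $\Sigma V\to *$. Since $Z\to F(\Sigma V)$ is a monomorphism, it remains to show that this inclusion factors through $F(0)$.

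Put $W=[1]\vee\Sigma V$, and let $c\colon\Sigma V\to W$ be adjoint to $V\simeq W(0,2)$. Let $a\colon W\to[1]$ and $b\colon W\to\Sigma V$ collapse the second and first summand, respectively. Then $ac$ is the projection and $bc\simeq\id$. View $F(W)=F[1]\amalg_{F(*)}F(\Sigma V)$ over $[1]$ via $\pi F(a)$. By Lemma~\ref{lem:fibre}, its fibre over $\sigma(0)$ is that of $F[1]$. Hence $F(c)|_Z$ factors through $F[1]$. The restriction of $F(b)$ to $F[1]$ factors through $F(0)$, and therefore so does $F(bc)|_Z$.
\end{proof}

\begin{defn}
A bipointed $\omega$-category $(X,x,y)$ is \emph{directed} if $x\not\simeq y$, $X(x,x)\simeq X(y,y)\simeq *$, and no other object has a morphism to $x$ or from $y$.
\end{defn}

\begin{lemma}\label{lem:glue}
Let $X\leftarrow\Sigma U\to Y$ be bipointed maps with $X$ and $Y$ directed. Suppose either that $U=\emptyset$ or that $U\to X(x,y)$ is an equivalence. Then the pushout $P$ has the objects of $X$ and $Y$, glued along $x$ and $y$, and
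\[ P(x,y)\simeq X(x,y)\amalg_U Y(x,y). \]
For any other pair of objects, the Hom is that of $X$ or $Y$ if the pair lies in one of these, and is empty otherwise.
\end{lemma}
\begin{proof}
Form the pushout in $\PSh(\Theta)$ and consider its fibre over a string of objects. Over a nonconstant string $x,\dots,x,y,\dots,y$ we get $\Map(\theta_i,X(x,y)\amalg_UY(x,y))$, where $i$ is the position of the jump, since in both cases $\Map(\theta_i,-)$ preserves this pushout. Over any other string in $X$ or in $Y$ the fibre is unchanged, and over the remaining strings it is empty. By directedness, a composable string cannot contain further objects of both $X$ and $Y$, and it contains no further objects at all if $x,y$ occur consecutively. So the presheaf satisfies the Segal condition, with the stated Homs. It is complete because its equivalences lie in $X$ or $Y$. It is therefore the pushout in $\Cw$.
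\end{proof}

\section{The Gray tensor product via cubes}\label{sec:gray}
In this section we recall Steiner's description of the lax cubes \cite{Ste} and the results of Campion that we use. We then prove a rigidity lemma.

\begin{defn}
Let $C^1$ be the augmented chain complex with basis $\mathbf 0,\mathbf 1$ in degree $0$ and $e$ in degree $1$, where $de=\mathbf 1-\mathbf 0$. Put $C^n=(C^1)^{\otimes n}$. Its basis consists of the faces of the $n$-cube, and a chain is \emph{positive} if its coefficients are nonnegative. The \emph{lax cube} $\square^n$ is the strict $n$-category whose $k$-cells are the families $(x_j^-,x_j^+)_{0\leq j\leq k}$ of positive chains $x_j^\pm\in C^n_j$ such that the $x_0^\pm$ are vertices,
\[ dx_j^\pm=x_{j-1}^+-x_{j-1}^-, \]
and $x_k^-=x_k^+$. We call $x_k:=x_k^\pm$ the \emph{top chain}; it is additive under composition. The cells of dimension less than $n$ form the boundary $\partial\square^n$.
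\end{defn}

The cubes are gaunt, and we write $\square\subseteq\Cw$ for the full subcategory they span. By \cite{Ste}, functors $\square^m\to\square^n$ correspond to chain maps that preserve the augmentation and positive chains, so the tensor product of complexes makes $\square$ monoidal. Moreover, $\square^n$ has an $n$-cell $a$, its \emph{atom}, with top chain $e^{\otimes n}$. For $k<n$ the chains $a_k^-$ and $a_k^+$ have disjoint supports. Each of them is a sum of faces, containing exactly one face with free coordinates $T$ for every $k$-element set $T$ of coordinates.

\begin{thm}[Campion]\label{thm:campion}\
\begin{enumerate}
\item[(a)] The subcategory $\square$ is dense in $\Cw$ \cite{CamDense}.
\item[(b)] There is a monoidal structure $\boxtimes$ on $\Cw$, preserving colimits in each variable, for which the inclusion of $\square$ is monoidal \cite[Theorem A]{CamGray}.
\item[(c)] In $\Cw$, the atom exhibits $\square^n$ as $\partial\square^n\amalg_{\partial D_n}D_n$, and $\partial\square^n$ is the colimit of the proper faces of $\square^n$.
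\end{enumerate}
\end{thm}

Part (c) is a case of the pasting theorem (\cite{CamPaste}, \cite[Theorem B]{CamGray}), by which attaching a face to a subcomplex of a cube is a pushout of $\partial D_k\to D_k$ also in $\Cw$. The second assertion follows by attaching the faces one at a time.

\begin{observation}\label{obs:dense}
Suppose $\otimes$ preserves colimits in each variable and has $\square$ as a monoidal subcategory. By (a), the functor $\PSh(\square)\to\Cw$ is then a monoidal localization of the Day convolution. Hence, for two such structures, monoidal lifts of the identity of $\Cw$ are the same as monoidal lifts of the identity of $\square$. This is the uniqueness argument of \cite{CamGray}.
\end{observation}

\begin{lemma}\label{lem:rigid}
The atom is the only $n$-cell of $\square^n$ with nonzero top chain, and $\square^n$ has no nontrivial automorphisms.
\end{lemma}
\begin{proof}
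We prove the first claim by induction on $n$, the case $n=0$ being clear. Let $x$ be an $n$-cell. For $k<n$ and a $k$-element set $T$ of coordinates, consider the projection $C^n\to C^k$ onto these coordinates. The inductive hypothesis, applied to the image of the $k$-source of $x$, shows that $x_k^-$ contains at most one face with free coordinates $T$, counted with multiplicity.

Now suppose $x_{k+1}^\pm=ma_{k+1}^\pm$ with $m\geq1$, as holds for $k=n-1$. Since $a_k^\pm$ have disjoint supports, $x_k^\pm=ma_k^\pm+y$ for a positive chain $y$. The bound above forces $m=1$ and $y=0$. By descending induction on $k$ we get $x=a$.

An automorphism permutes the basis and fixes the atom. It therefore acts on the poset $\{0,1\}^n$ of vertices by a permutation of coordinates that fixes the maximal path $a_1^-$. So it fixes all vertices, and hence all faces.
\end{proof}

\section{Derived actions}\label{sec:act}
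From now on we fix a monoidal structure $\otimes$ on $\Cw$ that preserves colimits in each variable. In this section we show that an action of $(\Cw,\otimes)$ on $\omega$-categories induces one on their Homs. We begin with the unit, using an argument of \cite{FLK}.

\begin{lemma}\label{lem:unit}
The unit of $\otimes$ is terminal.
\end{lemma}
\begin{proof}
A natural endomorphism of the inclusion $\Theta\to\Cw$ is the identity on each $D_k$, by induction on $k$, and hence on all of $\Theta$. By density, every endomorphism of $\id_{\Cw}$ is homotopic to the identity. An endomorphism $g$ of the unit $U$ is the component at $U$ of the transformation $g\otimes-$, so $g\simeq\id$. Now $U$ is nonempty, since $\emptyset\otimes X\simeq\emptyset$. Taking $g$ constant shows that $U$ is a retract of $*$.
\end{proof}

We thus have a natural map $A\otimes B\to A\times B$, which is an equivalence if $A$ or $B$ is terminal.

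\begin{defn}
An \emph{action} is a left $(\Cw,\otimes)$-module structure on $\Cw$ in $\PrL$, written $A\act X$. The \emph{ends} of $[1]\act X$ are the two maps from $X$ that make up $S^0\act X\to[1]\act X$. The \emph{interval} of the action is $I:=[1]\act *$, with its ends $0$ and $1$. We say $I$ is an \emph{arrow} if $I\simeq[1]$ with the ends being the two objects, in either order. We say $I$ is \emph{two-way} if it has a morphism $0\to1$ and a morphism $1\to0$.
\end{defn}

\begin{propn}\label{prop:derived}
For every action $\act$ there is an action $\act'$, its \emph{derivative}, with natural equivalences
\[ \Sigma(A\act'V)\simeq(A\act\Sigma V)\amalg_{A\act S^0}S^0. \]
\end{propn}
\begin{proof}
For presentable $\mathcal X$ we have $\mathcal X_*\simeq\mathcal X\otimes\Spc_*$ in $\PrL$ \cite[\S4.8.1]{HA}. The $\infty$-category $\mathcal X_{S^0/}\simeq\mathcal X_*\times_{\mathcal X}\mathcal X_*$ is a pushout in $\PrL$, so $\mathcal X_{S^0/}\simeq\mathcal X\otimes\Spc_{S^0/}$. Thus $(\Cw)_{S^0/}$ inherits a module structure. The right adjoint of the action of $A$ is computed on underlying objects, so $A$ acts by $Y\mapsto(A\act Y)\amalg_{A\act S^0}S^0$.

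Apply Lemma~\ref{lem:ends} to $F=A\act-$ and $\pi\colon A\act[1]\to *\act[1]\simeq[1]$. It shows that $A\act S^0$ is the union of the two fibres of $A\act\Sigma V\to[1]$. By Lemma~\ref{lem:fibre}, the pushout in the statement has terminal fibres over $[1]$, so it is a suspension. The image of $\Sigma$ is therefore a submodule. It is closed under colimits and equivalent to $\Cw$.
\end{proof}

When the interval is an arrow we can conversely recover $[1]\act\Sigma V$ from the derivative. For the Gray tensor product, formulas of this kind are well known \cite{Lou1,Mas}. Define the \emph{frame}
\[ \Fr(V):=(S^0\act\Sigma V)\amalg_{S^0\act S^0}([1]\act S^0). \]

\begin{propn}\label{prop:square}
If the interval of $\act$ is an arrow, there is a pushout square, natural in $V$,
\[
\begin{tikzcd}
\Sigma(S^0\act'V)\arrow{r}\arrow{d}&\Sigma([1]\act'V)\arrow{d}\\
\Fr(V)\arrow{r}&{[1]\act\Sigma V}.
\end{tikzcd}
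\]
\end{propn}
\begin{proof}
Put $X=[1]\act\Sigma V$. It has two projections, $X\to I\simeq[1]$ and $X\to\Sigma V\to[1]$. By Lemma~\ref{lem:ends} for $F=-\act\Sigma V$ and the suspension $[1]=\Sigma *$, the fibres of the first are the two ends $\Sigma V$. By the same lemma for $F=[1]\act-$, the fibres of the second are the two copies of $I$. Thus $X$ has four objects, indexed by $[1]\times[1]$, and its full subcategories on the four sides are the four pieces of $\Fr(V)$. Let $x$ and $y$ be the least and greatest objects.

The frame is obtained by gluing $\Sigma V\vee[1]$ and $[1]\vee\Sigma V$ along $x$ and $y$. By Lemma~\ref{lem:glue}, $\Fr(V)(x,y)\simeq V\amalg V$, and $\Fr(V)\to X$ is an equivalence on all other Homs. By the second case of that lemma, the natural map
\[ \Fr(V)\amalg_{\Sigma(V\amalg V)}\Sigma X(x,y)\to X \]
is fully faithful and essentially surjective, and so is an equivalence.

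Now push out along $[1]\act S^0\to S^0$. This turns $\Fr(V)\to X$ into $\Sigma(S^0\act'V)\to\Sigma([1]\act'V)$. The composite $\Sigma(V\amalg V)\to\Fr(V)\to\Sigma(S^0\act'V)$ is an equivalence, as the second map just collapses the two copies of $[1]$. Hence its cobase change $\Sigma X(x,y)\to\Sigma([1]\act'V)$ is an equivalence too, which gives the square.
\end{proof}

\begin{notation}
Let $I_k$ be the interval of the $k$th derivative of $\act$, so that $I_0=I$. For $f\colon X\to Y$ we write
\[ \lambda(f)\colon(S^0\act Y)\amalg_{S^0\act X}([1]\act X)\to[1]\act Y \]
for the pushout-product. The operation $\lambda$ preserves cobase changes.
\end{notation}

\begin{cor}\label{cor:cell}
If $I_0,\dots,I_{k-1}$ are arrows, then $\lambda(\partial D_k\to D_k)$ is a cobase change of $\Sigma^k(S^0\to I_k)$. If $I_k$ is also an arrow, then $|[1]\act D_k|$ is contractible.
\end{cor}
\begin{proof}
We induct on $k$, for all actions at once; the case $k=0$ is clear. For $f\colon U\to V$, the source of $\lambda(\Sigma f)$ is $\Fr(V)\amalg_{\Fr(U)}([1]\act\Sigma U)$. By Proposition~\ref{prop:square}, $\lambda(\Sigma f)$ is thus a cobase change of $\Sigma\lambda'(f)$, where $\lambda'$ refers to $\act'$. This gives the first claim, as $\Sigma$ preserves pushouts. For the second, the map $[1]\act D_k\to\Sigma([1]\act'D_{k-1})$ is a cobase change of $I\amalg I\to S^0$, so it is inverted by $|-|$.
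\end{proof}

\section{Intervals}\label{sec:int}
Let $\act$ be an action with interval $I$. In this section we show that $I$ is an arrow unless it is two-way, and that in the latter case $\mathrm hI$ is a groupoid. Both proofs use the maps
\begin{equation}\label{eq:conn}
A\act(B\act *)\simeq(A\otimes B)\act *\to(A\times B)\act *,
\end{equation}
which is where associativity enters.

We first need the uniqueness of companions in a double $\infty$-category (see \cite{GP,Ruit}), of which we include a short proof. Let $S_\bullet$ be the simplicial category $S_n=\Fun([n],[1])$, and let $\iota\in S_1$ be the identity of $[1]$.

\begin{lemma}\label{lem:companion}
Let $\DD$ be a simplicial $\infty$-category satisfying the Segal condition, and let $\Phi,\Psi\colon S_\bullet\to\DD$ be maps with $\Phi_0\simeq\Psi_0$. Then $\Phi_1(\iota)\simeq\Psi_1(\iota)$ in $\DD_1$.
\end{lemma}
\begin{proof}
Define $\chi\colon[3]\times[4]\to[1]$ by $\chi(i,j)=1$ if and only if $i+j\geq4$. For $1\leq k\leq4$, its restriction to $[3]\times\{k-1,k\}$ is a functor $\chi_k\colon[3]\to S_1$. Here $\chi_k(i)=\iota$ if $i+k=4$, and $\chi_k(i)$ is constant otherwise. Apply $\Phi_1$ to $\chi_2,\chi_4$ and $\Psi_1$ to $\chi_1,\chi_3$. Using the equivalence $\Phi_0\simeq\Psi_0$ these assemble to a functor
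\[ g\colon[3]\to\DD_1\times_{\DD_0}\DD_1\times_{\DD_0}\DD_1\times_{\DD_0}\DD_1\simeq\DD_4\to\DD_1, \]
where the last map is the long edge.

On $\{0,2\}\subset[3]$ the functors $\chi_1$ and $\chi_3$ factor through the degeneracy $S_0\to S_1$. There the equivalence $\Phi_0\simeq\Psi_0$ identifies $\Psi_1$ with $\Phi_1$, compatibly with both face maps. So $g|_{\{0,2\}}$ is equivalent to the functor obtained by using $\Phi$ throughout, which is the identity morphism of $\Phi_1(\iota)$. Likewise $g|_{\{1,3\}}$ is equivalent to the identity of $\Psi_1(\iota)$. By the 2-out-of-6 property, $g(0)\to g(1)$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:dichotomy}
The interval of an action is either an arrow or two-way.
\end{thm}
\begin{proof}
Suppose $I$ is not two-way. Conjugating the action by $\op_{\{1\}}$ if necessary, we may assume there is no morphism $1\to0$. Define $\pi\colon I\to[1]$ by sending to $1$ precisely the objects that receive a morphism from $1$. By Lemma~\ref{lem:ends} for $F=-\act *$, the fibres of $\pi$ are terminal. Thus $I\simeq\Sigma K$, and we must show that $K\simeq *$.

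For $X,Y\in\Cw$ let $[X,Y]$ be the simplicial space $\Map([\bullet]\act X,Y)$. Since $-\act X$ preserves colimits, this is a complete Segal space. We view it as an $\infty$-category with core $\Map(X,Y)$. If $K$ were empty, then $I=S^0$ and all mapping spaces of $[*,S^0]$ would be contractible. This is impossible, as its core is disconnected. So $K$ has an object; let $\kappa\colon K\to K$ be the constant functor at this object.

We extend $\Sigma\kappa$ to an endomorphism of the cosimplicial object $I^\bullet:=[\bullet]\act *$. Here $I^n$ is a wedge of $n$ copies of $\Sigma K$, so there is a cosimplicial map $I^\bullet\to[\bullet]$ that is bijective on objects. Let $P$ be the right adjoint to evaluation of cosimplicial objects at $[1]$, so that $P(Z)^n=\prod_{[n]\to[1]}Z$. The units of this adjunction give a map
\[ I^\bullet\to[\bullet]\times_{P([1])}P(I). \]
It is an equivalence. Indeed, in degree $n$ both sides have objects $0,\dots,n$ and Homs $K^{j-i}$ for $i\leq j$, and the surjections $[n]\to[1]$ that separate $i$ from $j$ induce the projections $I^n(i,j)\to K$. As $\Sigma\kappa$ lies over $[1]$, it induces an endomorphism $\epsilon^\bullet$ of the pullback, with $\epsilon^0=\id_*$ and $\epsilon^1=\Sigma\kappa$.

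Now $\DD_n:=[I^n,I]$ satisfies the Segal condition. By \eqref{eq:conn} we have natural maps
\[ \Map([m]\times[n],[1])\to\Map([m]\act I^n,I), \]
which define $\Phi\colon S_\bullet\to\DD$ with $\Phi_1(\iota)=\id_I$. Precomposition with $\epsilon^\bullet$ gives a second map $\Psi$, with $\Psi_0\simeq\Phi_0$ and $\Psi_1(\iota)=\Sigma\kappa$. By Lemma~\ref{lem:companion}, $\Sigma\kappa$ and $\id_I$ are equivalent in $[I,I]$, and by completeness they are homotopic. So the constant functor $\kappa$ is an equivalence, and $K\simeq *$.
\end{proof}

We turn to the two-way case.

\begin{lemma}\label{lem:objects}
The map $S^0\act X\to[1]\act X$ is essentially surjective for all $X$.
\end{lemma}
\begin{proof}
Let $z$ be an object of $[1]\act X$, and let $z'$ be its image in $[2]\act X$ under the long edge. Here $[2]\act X$ is a pushout of two copies of $[1]\act X$. These are jointly essentially surjective, since the colimit cone factors through the full subcategory they span. So $z'$ comes from one of the copies. The degeneracy $[2]\to[1]$ that collapses this copy takes $z'$ into an end, and it also takes $z'$ to $z$.
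\end{proof}

\begin{lemma}\label{lem:faithful}
The functor $q\colon\mathrm h([1]\act[1])\to\mathrm hI$ induced by $[1]\act[1]\to[1]\act *$ is faithful.
\end{lemma}
\begin{proof}
Put $H=\mathrm hI$. By Lemma~\ref{lem:ends} for $F=[1]\act-$, the category $\mathrm h([1]\act[1])$ lies over $[1]$, and $q$ identifies both fibres with $H$. The morphisms from the first fibre to the second form an $H$-bimodule of sets $M$. Let $N=\ZZ[M]$, and let $H\ltimes N$ be the category with Hom sets $H(x,y)\times N(x,y)$ and composition $(f,n)(f',n')=(ff',fn'+nf')$. It is an abelian group object over $H$. This remains true in $(\Cw)_{/H}$, as the projection is an isofibration. Hence the complete Segal space
\[ G:=\Map_{/H}([1]\act[\bullet],H\ltimes N) \]
is a group object in $\infty$-categories.

Such an object is an $\infty$-groupoid. Indeed, write a bar for the inversion of the group structure. For $f\colon u\to v$, the morphism
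\[ f\cdot\bar f\simeq(f\cdot\bar v)\circ(u\cdot\bar f)\simeq(v\cdot\bar f)\circ(f\cdot\bar u) \]
is invertible. Since translations are equivalences, $f$ has a right and a left inverse.

By completeness, every functor $[1]\act[1]\to H\ltimes N$ over $H$ therefore factors through $[1]\act *$. Consider the functor given by $f\mapsto(qf,0)$ on the two fibres and by $\mu\mapsto(q\mu,[\mu])$ on $M$. It is faithful on $\mathrm h([1]\act[1])$ and factors through $q$, so $q$ is faithful.
\end{proof}

\begin{propn}\label{prop:groupoid}
If $I$ is two-way, then $\mathrm hI$ is a groupoid, so that $\tau_1I$ is a space.
\end{propn}
\begin{proof}
Let $s\colon0\to1$ and $r\colon1\to0$ be any morphisms of $I$. The two copies of $s$ and the two ends form a square in $\mathrm h([1]\act[1])$. Both of its composites map to $s$ under $q$, so it commutes by Lemma~\ref{lem:faithful}. Map this square to $[1]\act I$ by $[1]\act r$.

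By \eqref{eq:conn}, the maps $\min,\max\colon[1]\times[1]\to[1]$ induce functors $[1]\act I\to I$. The first is constant when either coordinate is $0$ and is the identity when either coordinate is $1$. It takes one composite of our square to $rs$ and the other to an identity, so $rs$ is invertible in $\mathrm hI$. The second shows in the same way that $sr$ is invertible. Thus all morphisms between $0$ and $1$ are invertible, and by 2-out-of-3 so are all endomorphisms of $0$ and $1$. There are no other objects by Lemma~\ref{lem:objects}.
\end{proof}

\section{Powers of the arrow: the cell structure}\label{sec:cells}
We now apply these results to the action of $(\Cw,\otimes)$ on itself, whose interval is $I_0=[1]$.

\begin{defn}
The \emph{height} $h\in\{1,2,\dots,\infty\}$ of $\otimes$ is the least $k$ for which $I_k$ is not an arrow, or $\infty$ if there is none. If $h$ is finite, then $I_h$ is two-way by Theorem~\ref{thm:dichotomy}.
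\end{defn}

\begin{notation}
Put $Q^n=[1]^{\otimes n}$. Tensoring $n$ copies of the diagram $\{0\}\to[1]\leftarrow\{1\}$ gives the \emph{face diagram} of $Q^n$, indexed by the faces of the $n$-cube. Let $\partial Q^n$ be the colimit over the proper faces. Then $\partial Q^n\to Q^n$ is the iterated pushout-product $\lambda^n(\emptyset\to *)$.
\end{notation}

\begin{propn}\label{prop:cells}
For $n\leq h$, the map $\partial Q^n\to Q^n$ is a cobase change of $\partial D_n\to D_n$, and $Q^n$ is an $n$-category with $|Q^n|$ contractible. If $h$ is finite, then $\partial Q^{h+1}\to Q^{h+1}$ is a cobase change of $\Sigma^h(S^0\to I_h)$.
\end{propn}
\begin{proof}
The statements on cobase changes follow from Corollary~\ref{cor:cell} by induction on $n$. They imply that $Q^n$ is an $n$-category for $n\leq h$. If $n<h$, the same corollary shows that $|[1]\otimes X|\to|X|$ is an equivalence for $X=D_k$ with $k\leq n$, and hence for all $n$-categories $X$. Thus $|Q^{n+1}|\simeq|Q^n|$.
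\end{proof}

\begin{propn}\label{prop:finite}
Suppose $h$ is finite.
\begin{enumerate}
\item[(a)] If $Q^{h+1}$ is an $(h+1)$-category, then it is an $h$-category.
\item[(b)] For all $n$, every functor $Q^n\to D_{h+1}$ factors through $\partial D_{h+1}$.
\end{enumerate}
\end{propn}
\begin{proof}
By Proposition~\ref{prop:cells}, $\tau_{h+1}Q^{h+1}$ is a pushout of $\partial Q^{h+1}\leftarrow\Sigma^hS^0\to\Sigma^h\tau_1I_h$. All three are $h$-categories, the last by Proposition~\ref{prop:groupoid}. This proves (a).

For (b) we prove the following claim by induction on $k$. Suppose $\act$ is an action such that $I_0,\dots,I_{k-1}$ are arrows and $I_k$ is two-way. Then all the maps $S^0\act X\to[1]\act X$ are left orthogonal to the monomorphism $m_k\colon\partial D_{k+1}\to D_{k+1}$.

For $k=0$, consider $\phi\colon[1]\act X\to[1]$. As $I$ is two-way, $\phi$ takes the same values on the two ends. By Lemma~\ref{lem:objects}, it is then the composite of the projection to $X$ with its restriction to an end. So it factors through $\partial D_1$ if that restriction does.

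For $k>0$, the class of $X$ for which the claim holds is closed under colimits, so it suffices to treat $X=*$ and $X=\Sigma V$. The first case holds because $\partial D_{k+1}$ contains all $1$-cells of $D_{k+1}$. In the second, $S^0\act\Sigma V\to\Fr(V)$ is a cobase change of two copies of the first case. By Proposition~\ref{prop:square}, it remains to consider $\Sigma(S^0\act'V\to[1]\act'V)$. A suspension $\Sigma f$ is left orthogonal to $m_k$ if $f$ is left orthogonal to the maps that $m_k$ induces on Homs. These are equivalences or $m_{k-1}$, so the inductive hypothesis for $\act'$ proves the claim.

Since $Q^{n+1}=[1]\otimes Q^n$ and $Q^0=*$, part (b) follows by induction on $n$.
\end{proof}

\section{Powers of the arrow: the comparison}\label{sec:comp}
In this section we identify $Q^n$ with the lax cube and prove Theorem~\ref{thm:main}. We do not need to compute the attaching maps of Proposition~\ref{prop:cells}, because contractibility already determines them.

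\begin{lemma}\label{lem:attach}
Let $n\geq2$, and let $(s,t)\colon\partial D_n\to\partial\square^n$ be a pair of parallel $(n-1)$-cells. Put $X=\partial\square^n\amalg_{\partial D_n}D_n$. If $|X|$ is contractible, then $(s,t)$ or $(t,s)$ is the boundary of the atom.
\end{lemma}
\begin{proof}
The chain $t_{n-1}-s_{n-1}$ is a cycle in $C^n$, so it equals $r\cdot d(e^{\otimes n})$ for some $r\in\ZZ$. Suppose a prime $\ell$ divides $r$. Let $B$ be the strict $(n-1)$-category with group of $(n-1)$-cells $\ZZ/\ell$ and one cell in each lower dimension. Its image in $\Cw$ is the space $K(\ZZ/\ell,n-1)$, and a map $\partial D_n\to B$ given by two $(n-1)$-cells is nullhomotopic precisely when they are equal.

Taking the coefficient of a fixed $(n-1)$-dimensional face in the top chain defines a strict functor $\phi\colon\partial\square^n\to B$. We have $\phi(s)=\phi(t)$, so $\phi$ extends over $X$ and is therefore nullhomotopic. But its values on the source and target of the atom differ by $\pm1$, a contradiction.

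Thus $r=\pm1$, and after exchanging $s$ and $t$ we may assume $r=1$. Then $e^{\otimes n}$ is the top chain of an $n$-cell from $s$ to $t$ in $\square^n$. This is the atom by Lemma~\ref{lem:rigid}.
\end{proof}

\begin{propn}\label{prop:cubes}
There is a set $J\subseteq\{2,3,\dots\}$ such that, for all $n\leq h$, the duality $\op_J$ takes the face diagram of $Q^n$ to that of $\square^n$.
\end{propn}
\begin{proof}
On $n$-categories $\op_J$ depends only on $J\cap\{1,\dots,n\}$, so we can choose $J$ one dimension at a time. There is nothing to prove for $n\leq1$. Let $2\leq n\leq h$, and suppose $J\subseteq\{2,\dots,n-1\}$ works in dimensions less than $n$.

The diagram of faces of each facet of $\op_JQ^n$ is then equivalent to the face diagram of $\square^{n-1}$. These equivalences fit together, since $\square$ is a $1$-category without nontrivial automorphisms. By Theorem~\ref{thm:campion}(c) we get $\op_J\partial Q^n\simeq\partial\square^n$. By Proposition~\ref{prop:cells}, $\op_JQ^n$ is obtained from this by attaching an $n$-cell, and $|\op_JQ^n|$ is contractible. By Lemma~\ref{lem:attach} and Theorem~\ref{thm:campion}(c), it is therefore equivalent under $\partial\square^n$ to either $\square^n$ or $\op_{\{n\}}\square^n$. In the second case we add $n$ to $J$.
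\end{proof}

The remaining step, from face inclusions to all maps of cubes, is essentially Campion's refined uniqueness theorem \cite[\S4]{CamGray}. We give a direct proof.

\begin{propn}\label{prop:final}
Suppose the face diagram of $Q^n$ is equivalent to that of $\square^n$ for all $n$. Then the space of lifts of the identity to a monoidal equivalence $(\Cw,\otimes)\simeq(\Cw,\boxtimes)$ is contractible.
\end{propn}
\begin{proof}
The subcategory $\square$ is monoidal for both structures. Its skeleton has no non-identity isomorphisms, so both structures are strict there. By Observation~\ref{obs:dense} it suffices to show that they agree on morphisms. For this it is enough to show that $[1]\otimes f=[1]\boxtimes f$ and $f\otimes[1]=f\boxtimes[1]$ for all $f\colon\square^m\to\square^n$. We prove the first equation; the second is proved in the same way.

We work with chain maps. Let $\phi\colon C^1\otimes C^m\to C^1\otimes C^n$ correspond to $[1]\otimes f$. As the ends are natural, $\phi(\mathbf 0\otimes c)=\mathbf 0\otimes f(c)$ and $\phi(\mathbf 1\otimes c)=\mathbf 1\otimes f(c)$. The natural projection $p\colon[1]\otimes X\to X$ is the identity on both ends. It also kills $e\otimes c$ for every face $c$: by naturality for the inclusion of $c$, the image is a chain of degree $\dim c+1$ supported in $c$.

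For a face $c$, write $\phi(e\otimes c)=\mathbf 0\otimes z_0+\mathbf 1\otimes z_1+e\otimes z$ with $z_0,z_1,z$ positive. From $p\phi=fp$ we get $z_0+z_1=0$, so $z_0=z_1=0$. Thus $\phi$ takes $e\otimes C^m$ into $e\otimes C^n$. Comparing the components in $\mathbf 1\otimes C^n$ of $d\phi(e\otimes c)=\phi d(e\otimes c)$ now gives $z=f(c)$. Hence $\phi=\id\otimes f$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The powers of $[1]$ for $\boxtimes_J$ are the $\op_J\square^n$. So (iv) implies (ii), and it implies (i) by Theorem~\ref{thm:campion}(a). Next, (i) implies (iii): the $\omega$-categories $X$ for which $\Map(X,\partial D_k)\to\Map(X,D_k)$ is an equivalence are closed under colimits and do not include $D_k$.

By Proposition~\ref{prop:finite}, each of (ii) and (iii) implies that $h=\infty$. In that case, take $J$ as in Proposition~\ref{prop:cubes}. Since $1\notin J$, the duality $\op_J$ fixes $[1]$ and its endpoints, so the transport of $\otimes$ along $\op_J$ satisfies the hypothesis of Proposition~\ref{prop:final}. This gives (iv), with a contractible space of lifts.

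Finally, suppose (iv) holds for both $J$ and $J'\neq J$, and let $n$ be the least element of their symmetric difference. Comparing face diagrams gives an isomorphism $\op_{\{n\}}\square^n\cong\square^n$ under $\partial\square^n$. Then $\square^n$ has an $n$-cell from the target of the atom to its source. Its top chain must be $-e^{\otimes n}$, which is not positive. So $J$ is unique.
\end{proof}

Transporting the monoidal structure along an equivalence, we obtain a way to recognize the Gray tensor product, with all its coherences, without computing any tensor products.

\begin{cor}
Let $\mathcal M$ be a presentably monoidal $\infty$-category that is generated under colimits by the tensor powers of an object $x$. Suppose $F\colon\mathcal M\to\Cw$ is an equivalence of underlying $\infty$-categories with $F(x)\simeq[1]$. Then there is a unique $J\subseteq\{2,3,\dots\}$ such that $\op_J\circ F$ lifts to a monoidal equivalence $\mathcal M\simeq(\Cw,\boxtimes)$, and the space of such lifts is contractible. \qed
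\end{cor}

\end{document}
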